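\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\renewcommand{\b}[1]{\mathbf{#1}}
\newcommand{\hb}[1]{\hat{\mathbf{#1}}}
\newcommand{\tb}[1]{\tilde{\mathbf{#1}}}

\begin{document}
\title{\bf Multi-activity Intervention without Diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kor and Zhou (2023) showed that, in a network game with several interdependent activities, a planner with a large budget does asymptotically best by intervening along the product of two eigenvectors, one for the activities and one for the network. Their proof computes the whole spectrum of a welfare matrix. We prove the theorem, under the same hypothesis, by multiplying the agents' first-order conditions by their actions and applying the Cauchy--Schwarz inequality once. The resulting line gives existence and uniqueness of equilibrium together with the sharp bound on welfare. It also yields the large-budget results on partial interventions, and it remains valid when actions must be nonnegative, where welfare is no longer a quadratic form.
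\end{abstract}

\section{Introduction}

A subsidy to one activity of one agent changes what her neighbours do, and it changes what she does in her other activities. \citet{kz} ask how a planner with a quadratic budget should take both effects into account. Their main result, Theorem 1, answers the question for large budgets. The return to the budget depends on just two numbers: the smallest eigenvalue of the matrix of effort costs, and the largest eigenvalue of the matrix of spillovers. The Kronecker product of the corresponding eigenvectors is an asymptotically optimal direction.

They prove this by solving for the equilibrium, writing welfare as a quadratic form in the marginal utilities, diagonalizing that form, and selecting the largest of its eigenvalues. In this paper we bound welfare without solving for the equilibrium. The first-order conditions give two expressions for it. One involves only costs, and bounds welfare from below in terms of the norm of the action profile. The other involves only benefits, and bounds it from above. Comparing the two limits the norm of the action profile, and the upper bound then gives exactly the constant of Kor and Zhou. The complete proof, starting from the utility function, is Appendix \ref{app-A}.

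The same inequality gives the allocation of the budget and the loss from intervening in only some activities. As an extension, we use it to find an asymptotically optimal intervention when agents cannot choose negative actions.

\subsection*{Related Literature}

The linear-quadratic network game is due to \citet{bcz}, and its multi-activity version to \citet{cyz}. \citet{ggg} formulate the planner's problem for one activity and solve it with principal components. \citet{kz} carry that method over to many activities, and theirs is the only earlier proof of Theorem \ref{th-1} that we know of. Later work on multi-activity targeting treats different problems: \citet{pa} have affine constraints and nonnegative efforts, \citet{zz} have a constraint on each agent's total effort, and \citet{zpa} have uniform prices and heterogeneous technologies.

Our tools are standard. Multiplying an equation by its solution in order to bound that solution is the coercivity estimate of the Lax--Milgram lemma. In games it appears as strong monotonicity, which \citet{po} use to study existence, uniqueness and continuity of network equilibria, including those with several activities. The equilibrium and welfare identities that we rederive are in Proposition 1 of \citet{kz}, who adapt \citet{cyz}. Removing the status quo by rescaling is also a step in \citet{kz}, and \citet{klzz} give related bounds at finite budgets. What we add is the observation that the coercivity estimate, substituted back into the line that produced it, is sharp for welfare, so that the spectral calculation can be dropped.

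Section \ref{s-model} recalls the model, and Section \ref{s-analysis} states the main theorem and compares the two proofs. Sections \ref{s-partial} and \ref{s-ext} treat partial interventions and nonnegative actions, and Section \ref{s-concl} concludes. Appendix \ref{app-A} proves the main theorem. Appendix \ref{app-B} proves the other results, none of which the main theorem needs.

\section{Model}\label{s-model}

The model is that of \citet{kz}.

\underline{\bf Network}
There are $n$ agents, indexed by $i,j$, and $k\geq2$ activities, indexed by $s,t$. The adjacency matrix $\b G=(g_{ij})$ is symmetric and nonnegative, with zero diagonal.

\underline{\bf Payoffs}
Interdependence between activities is described by a symmetric $k\times k$ matrix $\b\Phi=(\beta_{st})$ with zero diagonal, and $\tb\Phi=\b I_k+\b\Phi$. Agent $i$ has marginal utilities $\b a_i\in\mathbb R^k$, chooses $\b x_i\in\mathbb R^k$, and receives
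\begin{equation}\label{eq-U}
U_i=\b x_i^T\Big(\b a_i+\delta\sum_jg_{ij}\b x_j\Big)-\frac12\b x_i^T\tb\Phi\b x_i .
\end{equation}
The parameters $\delta$ and $\beta_{st}$ may have any signs. We write $\b x^s\in\mathbb R^n$ for the actions in activity $s$, and stack $\b x^1,\dots,\b x^k$ into $\b x\in\mathbb R^{kn}$. Other vectors in $\mathbb R^{kn}$ are indexed in the same way. Thus $\b u\otimes\b v$ has entry $u_sv_i$ for activity $s$ and agent $i$.

\underline{\bf Targeted Intervention}
Welfare $W(\b a)$ is the sum of the utilities at the Nash equilibrium $\b x^*(\b a)$. Given a status quo $\hb a$ and a budget $C>0$, the planner obtains
\[
W^*(C)=\max\{W(\b a):\|\b a-\hb a\|^2\leq C\},
\]
where the norm is Euclidean. We let $\b a^*(C)$ be any maximizer.

\subsection{Assumptions and Notation}

Put
\[
\varphi=\lambda_{\min}(\tb\Phi)=\min_{\|\b u\|=1}\b u^T\tb\Phi\b u,\qquad
\gamma=\lambda_{\max}(\delta\b G)=\max_{\|\b v\|=1}\b v^T\delta\b G\b v .
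\]
These extrema are attained exactly at the unit vectors of the eigenspaces $E_{\min}(\tb\Phi)=E_{\min}(\b\Phi)$ and $E_{\max}(\delta\b G)$. Taking $\b v$ to be a coordinate vector shows that $\gamma\geq0$. Our standing hypothesis is Assumption 1 of Kor and Zhou.

\begin{assumption}\label{ass-1}
$\varphi>\gamma$.
\end{assumption}

We write $\b F=\tb\Phi\otimes\b I_n$ for the costs, $\b H=\b I_k\otimes\delta\b G$ for the spillovers, and
\[
\Gamma=\frac{\varphi}{2(\varphi-\gamma)^2}>0 .
\]

\section{Analysis}\label{s-analysis}
\subsection{Optimal Intervention}

We begin with a sharp bound on equilibrium welfare.

\begin{proposition}\label{pr-1}
Under Assumption \ref{ass-1}, the equilibrium exists and is unique for every $\b a$, and $W$ is a quadratic form satisfying $W(\b a)\leq\Gamma\|\b a\|^2$. If $\b u\in E_{\min}(\b\Phi)$ and $\b v\in E_{\max}(\delta\b G)$ are unit vectors, then $W(\b u\otimes\b v)=\Gamma$.
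\end{proposition}

The reason is that the equilibrium profile $\b x$ satisfies
\[
\varphi\|\b x\|^2\ \leq\ 2W(\b a)\ \leq\ \|\b a\|\|\b x\|+\gamma\|\b x\|^2 .
\]
The left inequality is tight when every agent uses the cheapest mix of activities. The right one is tight when every activity is spread over the agents so as to maximize spillovers, and actions point in the direction of incentives. The first requirement concerns activities and the second concerns agents, so the product $\b u\otimes\b v$ meets both.

The status quo is negligible next to a large budget, and the main theorem follows.

\begin{theorem}[Kor and Zhou, Theorem 1]\label{th-1}
Under Assumption \ref{ass-1}, the following hold for every $\hb a$ as $C\to\infty$.

(a) $W^*(C)/C\to\Gamma$.

(b) For any unit vectors $\b u\in E_{\min}(\b\Phi)$ and $\b v\in E_{\max}(\delta\b G)$, the intervention $\tb a(C)=\hb a+\sqrt C\,\b u\otimes\b v$ satisfies $W(\tb a(C))/W^*(C)\to1$.
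\end{theorem}

The case of equality in Proposition \ref{pr-1} also locates the exact optimum. Let $\b y(C)=(\b a^*(C)-\hb a)/\sqrt C$. Then $\|\b y^s(C)\|^2$ and $\|\b y_i(C)\|^2$ are the shares of the budget spent on activity $s$ and on agent $i$.

\begin{corollary}[Kor and Zhou, Corollary 1]\label{co-1}
In addition to Assumption \ref{ass-1}, let $E_{\min}(\b\Phi)$ and $E_{\max}(\delta\b G)$ be spanned by unit vectors $\b u$ and $\b v$. As $C\to\infty$, the share of activity $s$ tends to $u_s^2$, and the share of agent $i$ tends to $v_i^2$.
\end{corollary}

\subsection{Comparison with the Spectral Proof}

Kor and Zhou form the matrix $\b P=\frac12(\b F-\b H)^{-1}\b F(\b F-\b H)^{-1}$ and rewrite it using the square root of $\tb\Phi$. They diagonalize two commuting Kronecker products simultaneously, and obtain the $kn$ eigenvalues $\lambda/(2(\lambda-\mu)^2)$, where $\lambda$ and $\mu$ run over the spectra of $\tb\Phi$ and $\delta\b G$. They maximize this expression in both variables,\footnote{This step needs a little care. The expression increases in $\lambda$ when $\mu<-\lambda$, which Assumption \ref{ass-1} permits, so one should maximize over $\mu$ first. Their conclusion is unaffected.} and finish with a lemma on quadratic programs.

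The square roots could be avoided by working in a product eigenbasis from the start, but one would still decompose both matrices fully and compare $kn$ candidates. Our proof replaces the formula for $\b P$, the decomposition and the comparison by one chain of inequalities. It uses one eigenvector of each matrix, and only to check that the bound is attained. The upper bound never uses the fact that $\b F$ and $\b H$ commute. The final passage to the limit is elementary in both proofs, and here it is one displayed line.

\section{Partial Interventions}\label{s-partial}

Kor and Zhou also study a planner who must keep $\b a^s=\hb a^s$ for $s>l$, where $1\leq l\leq k$, in the case that $\beta_{st}=\beta$ for all $s\neq t$. Let $W^*(l,C)$ be her optimal welfare. The eigenvalues of $\tb\Phi$ are now $p=1+(k-1)\beta$ and $q=1-\beta$. Define
\[
f(\lambda)=\frac{\lambda}{2(\lambda-\gamma)^2}=\frac1{2(\lambda-\gamma)}+\frac{\gamma}{2(\lambda-\gamma)^2},
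\]
which is decreasing for $\lambda>\gamma$. With $\b e_1,\dots,\b e_k$ the coordinate vectors, set
\[
(\theta,\b w)=\begin{cases}
\big(0,\ (\b e_1-\b e_2)/\sqrt2\big),&\beta\geq0\text{ and }l\geq2;\\
\big(l/k,\ (\b e_1+\dots+\b e_l)/\sqrt l\big),&\text{otherwise.}
\end{cases}
\]

\begin{proposition}[Kor and Zhou, Proposition 7(a) and Theorem 2]\label{pr-2}
Under Assumption \ref{ass-1},
\[
\lim_{C\to\infty}\frac{W^*(l,C)}{C}=\theta f(p)+(1-\theta)f(q),
\]
and $\hb a+\sqrt C\,\b w\otimes\b v$ is asymptotically optimal for every unit vector $\b v\in E_{\max}(\delta\b G)$.
\end{proposition}

Dividing this limit by its value at $l=k$ gives their Theorem 3. With $\alpha=f(p)/f(q)$, the restricted planner asymptotically secures the fraction $(l+(k-l)/\alpha)/k$ of the unrestricted gain when $\beta<0$. When $\beta>0$, the fraction is $(k-1+\alpha)/k$ for $l=1$, and $1$ for $l\geq2$.

\section{Extension: Nonnegative Actions}\label{s-ext}

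The intervention in Theorem \ref{th-1} can push some actions far below zero. Suppose instead that each agent must choose $\b x_i\geq\b0$, while the planner is as in Section \ref{s-model}.\footnote{This differs from Section 5.2 of \citet{kz}, where the sign constraint is on the intervention and actions are free.} Welfare is then only piecewise quadratic, so there is no single welfare matrix to diagonalize. Our argument applies once the two extrema are taken over nonnegative vectors:
\[
\varphi_+=\min_{\b u\geq\b0,\ \|\b u\|=1}\b u^T\tb\Phi\b u,\qquad
\gamma_+=\max_{\b v\geq\b0,\ \|\b v\|=1}\b v^T\delta\b G\b v .
\]
Such extrema are studied under the name of Pareto eigenvalues; see \citet{hs}. Note that $0\leq\gamma_+\leq\gamma<\varphi\leq\varphi_+$.

\begin{proposition}\label{pr-3}
Under Assumption \ref{ass-1}, the game with nonnegative actions has a unique equilibrium for every $\b a$. Theorem \ref{th-1} holds for this game with $\Gamma$ replaced by $\Gamma_+=\varphi_+/(2(\varphi_+-\gamma_+)^2)$, and with $\b u,\b v$ any nonnegative unit vectors attaining $\varphi_+,\gamma_+$.
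\end{proposition}

If all activities are substitutes ($\beta_{st}\geq0$), then $\varphi_+=1$ is attained at any coordinate vector. Spending the whole budget on one activity is then asymptotically optimal.

\begin{example}
Take two agents joined by a link of weight one, and two activities, with $\delta=0.1$ and $\beta_{12}=0.4$. With free actions, the planner encourages one activity and discourages the other, and $\Gamma=1.2$. With nonnegative actions, she only encourages one, and $\Gamma_+=1/1.62\approx0.62$.
\end{example}

\section{Conclusion}\label{s-concl}

The large-budget theorem of Kor and Zhou involves only two extreme eigenvalues, and it can be proved from their extremal property without looking at the rest of either spectrum. The same proof accommodates corner solutions. It does not describe the exact optimum at intermediate budgets, for which the full decomposition of \citet{ggg} and \citet{kz} remains the natural tool.

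\appendix
\begin{center}{\Large\bf APPENDIX}\end{center}

\section{Proof of the Main Theorem}\label{app-A}

\textbf{Proof of Proposition \ref{pr-1}.}
Since $g_{ii}=0$ and $\varphi>\gamma\geq0$, the utility \eqref{eq-U} is strictly concave in $\b x_i$. So $\b x$ is an equilibrium exactly when $\tb\Phi\b x_i=\b a_i+\delta\sum_jg_{ij}\b x_j$ for all $i$, that is, when $\b F\b x=\b a+\b H\b x$. In that case $U_i=\frac12\b x_i^T\tb\Phi\b x_i$, and welfare is $\frac12\b x^T\b F\b x$.

Multiply the equilibrium equation by $\b x^T$. Bound $\b x^T\b F\b x=\sum_i\b x_i^T\tb\Phi\b x_i$ and $\b x^T\b H\b x=\sum_s(\b x^s)^T\delta\b G\b x^s$ term by term, and bound $\b x^T\b a$ by Cauchy--Schwarz:
\begin{equation}\label{eq-key}
\varphi\|\b x\|^2\ \leq\ \b x^T\b F\b x\ =\ \b x^T\b a+\b x^T\b H\b x\ \leq\ \|\b a\|\|\b x\|+\gamma\|\b x\|^2 .
\end{equation}
The two ends give $\|\b x\|\leq\|\b a\|/(\varphi-\gamma)$. The case $\b a=\b0$ shows that $\b F-\b H$ is invertible, so the equilibrium exists, is unique and is linear in $\b a$, and $W$ is a quadratic form. Substituting the bound on $\|\b x\|$ into the right end of \eqref{eq-key}, and using $\gamma\geq0$,
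\[
2W(\b a)\leq\frac{\|\b a\|^2}{\varphi-\gamma}+\frac{\gamma\|\b a\|^2}{(\varphi-\gamma)^2}=2\Gamma\|\b a\|^2 .
\]
Finally, the unit vector $\b z=\b u\otimes\b v$ satisfies $\b F\b z=\varphi\b z$ and $\b H\b z=\gamma\b z$. Hence $\b x^*(\b z)=\b z/(\varphi-\gamma)$ and $W(\b z)=\Gamma$. \qed

\textbf{Proof of Theorem \ref{th-1}.}
The intervention $\tb a(C)$ is feasible, and every feasible $\b a$ has $\|\b a\|\leq\sqrt C+\|\hb a\|$. By Proposition \ref{pr-1},
\begin{equation}\label{eq-squeeze}
W\Big(\b u\otimes\b v+\frac{\hb a}{\sqrt C}\Big)=\frac{W(\tb a(C))}{C}\leq\frac{W^*(C)}{C}\leq\Gamma\Big(1+\frac{\|\hb a\|}{\sqrt C}\Big)^2 .
\end{equation}
Both ends tend to $\Gamma>0$, which proves (a) and (b). \qed

\section{Other Proofs}\label{app-B}

\textbf{Proof of Corollary \ref{co-1}.}
The vectors $\b y(C)$ lie in the unit ball, so it suffices to show that every limit point $\b y$ as $C\to\infty$ equals $\pm\b u\otimes\b v$. Since $W(\b y(C)+\hb a/\sqrt C)=W^*(C)/C$, we have $W(\b y)=\Gamma$, and hence $\|\b y\|=1$.

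Apply \eqref{eq-key} with $\b a=\b y$. Its middle equals $2\Gamma$. Its right end is strictly increasing in $\|\b x\|$, and reaches $2\Gamma$ only at the largest possible value $\|\b x\|=1/(\varphi-\gamma)$. So $\|\b x\|$ has that value, both ends equal $2\Gamma$, and every bound used in \eqref{eq-key} is tight. Thus $\b y$ is a multiple of $\b x$, each $\b x_i$ is a multiple of $\b u$, and each $\b x^s$ is a multiple of $\b v$. The first two facts give $\b y=\b u\otimes\b c$ for a unit vector $\b c$. The third, applied to an $s$ with $u_s\neq0$, gives $\b c=\pm\b v$. \qed

\textbf{Proof of Proposition \ref{pr-2}.}
Following \citet{cyz}, we separate averages across activities from deviations. Split each $\b a\in\mathbb R^{kn}$ orthogonally as $\b a'+\b a''$, where every block of $\b a'$ equals $\frac1k\sum_s\b a^s$ and the blocks of $\b a''$ sum to zero. The matrix $\b F$ multiplies the two parts by $p$ and $q$, and $\b H$ preserves the splitting. The equilibrium equation therefore becomes
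\[
p\b x'=\b a'+\b H\b x',\qquad q\b x''=\b a''+\b H\b x''.
\]
As in \eqref{eq-key}, $\|\b x'\|\leq\|\b a'\|/(p-\gamma)$ and $\|\b x''\|\leq\|\b a''\|/(q-\gamma)$. So for a unit vector $\b a$,
\begin{equation}\label{eq-partial}
W(\b a)=\tfrac p2\|\b x'\|^2+\tfrac q2\|\b x''\|^2\leq\|\b a'\|^2f(p)+(1-\|\b a'\|^2)f(q).
\end{equation}
Equality holds at $\b a=\b w\otimes\b v$, because $\b H$ multiplies both of its parts by $\gamma$.

Let $\b a$ be a unit vector with $\b a^s=\b0$ for $s>l$. Then $\|\b a'\|^2=\frac1k\|\sum_{s\leq l}\b a^s\|^2$ lies in $[0,l/k]$ by Cauchy--Schwarz, and equals $1/k$ if $l=1$. Since $f(p)>f(q)$ exactly when $\beta<0$, the right side of \eqref{eq-partial} is largest at $\|\b a'\|^2=\theta$, which is the value taken at $\b w\otimes\b v$. Hence $\b w\otimes\b v$ maximizes $W$ on $B=\{\b y:\|\b y\|\leq1,\ \b y^s=\b0\text{ for }s>l\}$, with value $\theta f(p)+(1-\theta)f(q)>0$. Both claims follow, since $W(\hb a+\sqrt C\,\b y)/C=W(\b y+\hb a/\sqrt C)\to W(\b y)$ uniformly on $B$. \qed

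\textbf{Proof of Proposition \ref{pr-3}.}
Put $\b r=(\b F-\b H)\b x-\b a$. By concavity, $\b x$ is an equilibrium exactly when
\begin{equation}\label{eq-lcp}
\b x\geq\b0,\qquad\b r\geq\b0,\qquad\b x^T\b r=0 .
\end{equation}
As in the potential approach of \citet{bkd}, these are the optimality conditions for minimizing $\frac12\b x^T(\b F-\b H)\b x-\b a^T\b x$ over $\b x\geq\b0$. The matrix $\b F-\b H$ is symmetric and positive definite. So the unique equilibrium is the projection of $(\b F-\b H)^{-1}\b a$ onto the nonnegative orthant, in the norm defined by $\b F-\b H$. It is continuous and positively homogeneous in $\b a$.

Since $\b x^T\b r=0$, the equality in \eqref{eq-key} still holds, and summing \eqref{eq-U} again gives $W=\frac12\b x^T\b F\b x$. Since $\b x\geq\b0$, the inequalities in \eqref{eq-key} hold with $\varphi_+$ and $\gamma_+$. Hence $W(\b a)\leq\Gamma_+\|\b a\|^2$ as before.

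It remains to attain the bound. The quadratic form of $\tb\Phi-\varphi_+\b I_k$ is nonnegative on the orthant and vanishes at $\b u$, so its partial derivatives at $\b u$ are nonnegative. Thus $\tb\Phi\b u-\varphi_+\b u$ is nonnegative and orthogonal to $\b u$. Likewise $\gamma_+\b v-\delta\b G\b v$ is nonnegative and orthogonal to $\b v$. For $\b a=\b u\otimes\b v$ and $\b x=\b a/(\varphi_+-\gamma_+)$,
\[
(\varphi_+-\gamma_+)\,\b r=(\tb\Phi\b u-\varphi_+\b u)\otimes\b v+\b u\otimes(\gamma_+\b v-\delta\b G\b v).
\]
So \eqref{eq-lcp} holds, and $W(\b u\otimes\b v)=\Gamma_+$. As $W$ is continuous and positively homogeneous of degree two, \eqref{eq-squeeze} with $\Gamma_+$ in place of $\Gamma$ finishes the proof. \qed

\end{document}
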